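\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ch}{\mathsf{ch}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\RB}{RB}
\DeclareMathOperator{\Band}{Band}

\begin{document}

\title[Sectors and resonant bands]{Sectors, resonant bands, and real $4$-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torielli and Yoshinaga described the first cohomology of the Aomoto
complex of a real line arrangement by means of resonant bands. We give
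a short proof of their theorem, over any commutative ring, which uses
only the defining relations of the Orlik-Solomon algebra. We also
obtain their Non-Separation Theorem, and with it the non-existence of
$4$-nets of real lines or pseudolines, from a parity count on one
triangle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many invariants of a complexified real line arrangement can be read
from the real picture. Resonant bands were introduced by Yoshinaga
\cite{yos-mil, yos-res} to compute in this way Milnor monodromy
eigenspaces and local system cohomology. Torielli and Yoshinaga
adapted them to the Aomoto complex. Their main theorem
\cite[Thm.~4.8]{ty} identifies its first cohomology, under a
non-resonance condition at infinity, with the kernel of an explicit
map defined on the resonant bands.

The proof in \cite{ty}, which is the only one we know of, has two
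stages.
\[
\mbox{Aomoto complex}
\stackrel{\mbox{(1)}}{\longleftrightarrow}
\mbox{Chamber complex}
\stackrel{\mbox{(2)}}{\longleftrightarrow}
\mbox{Resonant bands}
\]
Stage (1) is quoted from \cite{yos-cha}, and it is topological. It
rests on the attaching maps and the twisted boundary operator of a
minimal cell decomposition of the complexified complement
\cite{yos-lef}, and on the linearization theorem of Cohen and Orlik
\cite{coh-orl}. Stage (2) eliminates the generators which do not come
from resonant bands, by following their opposite chambers through the
differential.

The aim of this note is to prove the theorem directly, with no
topology and no quoted result. We send $e_i\wedge e_j$ to the
characteristic function of the sector above the point $H_i\cap H_j$.
A look at the lowest apex shows that this map is injective, and the
band differential appears on expanding one product. This replaces (1).
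A $2\times 2$ determinant then shows that every cohomology class comes
from bands, which replaces most of (2).

The ingredients have the following origins. The sector map is, up to
sign, the map $\xi^2$ of \cite[\S3]{yos-cha}, where it is shown to be
an isomorphism by integration over cells. We write it with the
Heaviside functions of Varchenko and Gel'fand \cite{var-gel}. The
determinant is a form of the usual local cocycle equation
(cf.\ \cite{fal-coh, lib-yuz}). The normalization of cocycles at the
start of our proof, and the inspection of the far end of a band at its
close, are taken from \cite{ty}. Our contribution is the observation
that these elementary pieces suffice.

In \cite{ty} the band theorem is applied to two different deconings to
prove a Non-Separation Theorem for cocycles over $\bF_2$, which rules
out real $4$-nets. For straight lines the last fact is due to Cordovil
and Forge \cite[Lem.~2.4]{cor-for}, whose argument is metric. The case
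of pseudolines is announced without details in \cite[Rem.~5.3]{ty}. We
prove the Non-Separation Theorem without bands, for pseudolines and at
points of any multiplicity. The choice of triangle in our argument is
in the spirit of the classical proofs of the Sylvester-Gallai and
Motzkin-Rabin theorems (see \cite{bor-mos}).

We fix notation in \S\ref{sec:pre}. The sector map is treated in
\S\ref{subsec:sectors}, and the main theorem (Theorem \ref{thm:main})
is proved in \S\ref{subsec:bands}. The results on non-separation and
$4$-nets are in \S\ref{sec:4net}, which does not depend on
\S\ref{sec:bands}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Conventions}

Throughout, $R$ is a commutative ring with unit, and $R[S]$ is the
free $R$-module on a set $S$. We write $\A=\{H_1,\dots,H_n\}$ for an
arrangement of affine lines in $\bR^2$, and $\overline{\A}$ for an
arrangement in $\bR\bP^2$. The set of chambers of $\A$ is $\ch(\A)$,
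and $\Sep(C,D)\subset\A$ is the set of lines separating the chambers
$C$ and $D$. We regard elements of $R[\ch(\A)]$ as locally constant
$R$-valued functions on $\bR^2\setminus\bigcup_i H_i$. A
\emph{parallel class} is the set of all lines of $\A$ having the
direction of a given one.

\subsection{Orlik-Solomon algebra in low degrees}

The module $A_R^1(\A)$ is free with basis $e_1,\dots,e_n$, and
$A_R^2(\A)$ is the quotient of $\bigwedge^2A_R^1(\A)$ by the relations
\begin{itemize}
\item[(R1)] $e_i\wedge e_j=0$, if $H_i$ and $H_j$ are parallel;
\item[(R2)] $e_i\wedge e_k=e_i\wedge e_j+e_j\wedge e_k$, if $i<j<k$
and $H_i,H_j,H_k$ have a common point.
\end{itemize}
Relation (R2) can also be written $(e_i-e_j)\wedge(e_j-e_k)=0$. For
$\eta\in A_R^1(\A)$, the first cohomology of the Aomoto complex is
\[
H^1(A_R^\bullet(\A),\eta)=
\{\omega\in A_R^1(\A)\mid\eta\wedge\omega=0\}/R\eta .
\]

For $\omega=\sum b_ie_i$ and $P\subset\A$, put
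$\omega(P)=\sum_{H_i\in P}b_i$. Two subsets $P,Q\subset\A$ define a
linear form on $\bigwedge^2A_R^1(\A)$ by
\begin{equation}
\label{eq:det}
\delta_{P,Q}(\eta\wedge\omega)=\eta(P)\,\omega(Q)-\eta(Q)\,\omega(P).
\end{equation}

\section{Resonant bands and the Aomoto complex}
\label{sec:bands}

\subsection{Wedge product via sectors}
\label{subsec:sectors}

Fix an oriented line $\scF^1$ which meets the lines of $\A$ in $n$
distinct points and has all intersection points of $\A$ on one side.
Take affine coordinates $(x,y)$ in which $\scF^1$ is the oriented
$x$-axis and the intersection points lie in $\{y>0\}$. Number the
lines so that
\[
H_i=\{x=f_i(y)\},\qquad f_1(0)<f_2(0)<\dots<f_n(0),
\]
with $f_i$ affine. No two lines meet in $\{y\leq0\}$, so the slopes of
$f_1,\dots,f_n$ are non-increasing. Hence each parallel class consists
of lines with consecutive indices.

Let $h_i\in R[\ch(\A)]$ be the characteristic function of
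$\{x>f_i(y)\}$. For $i<j$, the product $(1-h_i)h_j$ is the
characteristic function of
\[
K_{ij}=\{f_j(y)<x<f_i(y)\}.
\]
This set is empty if $H_i$ and $H_j$ are parallel. Otherwise it is an
open sector with apex $H_i\cap H_j$, and the apex is the unique lowest
point of its closure.

\begin{Lemma}
\label{lem:sector}
The rule $\xi(e_i\wedge e_j)=(1-h_i)h_j$, for $i<j$, defines an
injective $R$-linear map $\xi\colon A_R^2(\A)\to R[\ch(\A)]$.
\end{Lemma}

\begin{proof}
The rule respects (R1) because $K_{ij}$ is then empty. It respects
(R2) because $H_j$ then cuts $K_{ik}$ into $K_{ij}$ and $K_{jk}$.

By (R1) and (R2), any $\theta\in A_R^2(\A)$ can be written as
$\sum c_{ij}\,e_i\wedge e_j$, summed over the pairs $i<j$ such that
$H_i\cap H_j$ is a point lying on no $H_k$ with $i<k<j$. Among the
sectors of these pairs, those with the same apex are disjoint. If
$\theta\neq0$, choose a pair with $c_{ij}\neq0$ whose apex $X$ is as
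low as possible. Any other sector with nonzero coefficient either has
apex $X$, and is disjoint from $K_{ij}$, or does not have $X$ in its
closure. So $\xi(\theta)$ takes the value $c_{ij}\neq0$ on $K_{ij}$
near $X$.
\end{proof}

Put $e_{n+1}=0$ and $h_{n+1}=0$. Then the formula for
$\xi(e_i\wedge e_j)$ holds for all $i\leq j\leq n+1$, and for
$1\leq i,k\leq n$ it gives
\[
\xi\bigl(e_k\wedge(e_i-e_{i+1})\bigr)=(h_i-h_{i+1})\cdot
\begin{cases}
1-h_k&\mbox{if }k\leq i,\\
h_k&\mbox{if }k>i.
\end{cases}
\]
Let $C_i$ be the chamber which $\scF^1$ enters on crossing $H_i$. On
$C_i$ we have $h_k=1$ for $k\leq i$ and $h_k=0$ for $k>i$. So the last
factor equals $1$ on a chamber $D$ if $H_k\in\Sep(C_i,D)$, and $0$
otherwise. By linearity, for every $\eta\in A_R^1(\A)$,
\begin{equation}
\label{eq:product}
\xi\bigl(\eta\wedge(e_i-e_{i+1})\bigr)(D)
=(h_i-h_{i+1})(D)\cdot\eta(\Sep(C_i,D)).
\end{equation}

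\subsection{Cohomology via resonant bands}
\label{subsec:bands}

Fix $\eta=\sum a_ie_i\in A_R^1(\A)$. We recall the notions of
\cite[\S4.2]{ty}.

\begin{Definition}
A \emph{band} is the open strip $B$ between two parallel lines $H_i$
and $H_{i+1}$. The unbounded chambers at its lower and upper ends are
denoted by $U_1(B)=C_i$ and $U_2(B)$. Put
\[
\alpha_B=\eta\bigl(\Sep(U_1(B),U_2(B))\bigr).
\]
The band is \emph{$\eta$-resonant} if $\alpha_B=0$. We write
$\Band(\A)$ for the set of bands and $\RB_\eta(\A)$ for the subset of
$\eta$-resonant ones.
\end{Definition}

Define linear maps $\psi\colon R[\Band(\A)]\to A_R^1(\A)$ and
$\widetilde{\nabla}_\eta\colon R[\Band(\A)]\to R[\ch(\A)]$ by
\[
\psi([B])=e_i-e_{i+1},\qquad
\widetilde{\nabla}_\eta([B])=
\sum_{D\in\ch(\A),\ D\subset B}\eta\bigl(\Sep(U_1(B),D)\bigr)\,[D],
\]
where $B$ lies between $H_i$ and $H_{i+1}$. The characteristic function
of $B$ is $h_i-h_{i+1}$, so (\ref{eq:product}) says that
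\begin{equation}
\label{eq:band}
\widetilde{\nabla}_\eta(\beta)=\xi(\eta\wedge\psi(\beta))
\qquad\mbox{for all }\beta\in R[\Band(\A)].
\end{equation}

We can now prove the main theorem. Assertions (i)--(iii) are
\cite[Thm.~4.8]{ty}.

\begin{Theorem}
\label{thm:main}
Let $R$ be a commutative ring, and assume that
$\alpha=a_1+\dots+a_n$ is invertible. Then $\psi$ induces an
isomorphism
\[
\Ker\widetilde{\nabla}_\eta\stackrel{\simeq}{\longrightarrow}
H^1(A_R^\bullet(\A),\eta),
\]
and every $\sum r_B[B]\in\Ker\widetilde{\nabla}_\eta$ satisfies
$\alpha_Br_B=0$ for all $B$. In particular, the restriction
\[
\Ker\widetilde{\nabla}_\eta\cap R[\RB_\eta(\A)]\longrightarrow
H^1(A_R^\bullet(\A),\eta)
\]
\begin{itemize}
\item[(i)] is injective;
\item[(ii)] is bijective if $R$ is an integral domain;
\item[(iii)] is bijective if every band is $\eta$-resonant.
\end{itemize}
\end{Theorem}

\begin{proof}
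Since $\eta(\A)=\alpha$ is invertible, each cohomology class has
exactly one representative in
\[
Z=\{\omega\in A_R^1(\A)\mid\eta\wedge\omega=0,\ \omega(\A)=0\}.
\]
Let $Q$ be a parallel class. The form $\delta_{\A,Q}$ vanishes on
(R1), because $e_i$ and $e_j$ then agree both on $\A$ and on $Q$. It
vanishes on (R2), because $e_i-e_j$ and $e_j-e_k$ are both zero on
$\A$. Thus it is defined on $A_R^2(\A)$, and for $\omega\in Z$ we get
\[
0=\delta_{\A,Q}(\eta\wedge\omega)=\alpha\cdot\omega(Q).
\]
So the coefficients of $\omega$ sum to zero on each parallel class.
Equivalently, $\omega=\psi(\beta)$ for a unique
$\beta\in R[\Band(\A)]$. On the other hand, by (\ref{eq:band}) and
Lemma \ref{lem:sector}, an element $\psi(\beta)$ lies in $Z$ if and
only if $\widetilde{\nabla}_\eta(\beta)=0$. Hence $\psi$ maps
$\Ker\widetilde{\nabla}_\eta$ isomorphically onto $Z$.

Two distinct bands have bounded or empty intersection, so the unbounded
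chamber $U_2(B)$ lies in no band other than $B$. Its coefficient in
$\widetilde{\nabla}_\eta(\sum r_{B'}[B'])$ is therefore $\alpha_Br_B$,
which proves the second assertion. Now (i) is immediate, and in cases
(ii) and (iii) the whole kernel lies in $R[\RB_\eta(\A)]$.
\end{proof}

\begin{Remark}
In \cite{ty} the target is written as the first cohomology of the
chamber complex $(R[\ch_\scF^\bullet(\A)],\nabla_\eta)$. That
formulation needs nothing further. The complex has one generator
$[C_0]$ in degree $0$, the generators $[C_1],\dots,[C_n]$ in degree
$1$, and the chambers missing $\scF^1$ in degree $2$. Its differential
\cite[Def.~4.2]{ty} reads
\begin{align*}
\nabla_\eta[C_0]&=\sum_{i=1}^n(a_1+\dots+a_i)[C_i],\\
\nabla_\eta[C_i]&=\sum_{D\cap\scF^1=\emptyset}
(h_{i+1}-h_i)(D)\cdot\eta(\Sep(C_i,D))\,[D].
\end{align*}
The map $\varphi([C_i])=e_i-e_{i+1}$ is an isomorphism from the degree
$1$ part onto $A_R^1(\A)$, and $\varphi(\nabla_\eta[C_0])=\eta$. As no
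sector meets $\scF^1$, equation (\ref{eq:product}) gives
$\nabla_\eta[C_i]=-\xi(\eta\wedge\varphi([C_i]))$. By Lemma
\ref{lem:sector}, $\varphi$ identifies the two first cohomology
groups. It turns the map $[B]\mapsto[U_1(B)]$ of \cite{ty} into $\psi$.
\end{Remark}

\begin{Example}
Non-resonant bands can contribute when $R$ has zero divisors. Let
$R=\bZ/4\bZ$, let $\A$ consist of two parallel lines $H_1,H_2$ and a
transversal $H_3$, and let $\eta=e_1+2e_3$. Then $\alpha=3$ is
invertible. The only band $B$ has $\alpha_B=2$ and
$\widetilde{\nabla}_\eta([B])=2[U_2(B)]$. Hence
$H^1(A_R^\bullet(\A),\eta)\simeq\bZ/2\bZ$, although $\RB_\eta(\A)$ is
empty.
\end{Example}

\section{Non-separation and real $4$-nets}
\label{sec:4net}

In this section $\overline{\A}$ is an arrangement of pseudolines in
$\bR\bP^2$, that is, a finite set of non-contractible simple closed
curves, any two of which meet in exactly one point and cross there. We
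call its members lines, and write $\overline{\A}_X$ for the set of
those through a point $X$. The arrangement is a \emph{pencil} if
$\overline{\A}=\overline{\A}_X$ for some $X$. We use two basic facts,
both evident for straight lines (see \cite[Ch.~5, 6]{om}). If
$\overline{\A}$ is not a pencil, then its closed chambers are discs
bounded by arcs of lines. Three non-concurrent lines cut $\bR\bP^2$
into four triangles.

\subsection{Even colorings}

\begin{Definition}
A coloring of $\overline{\A}$ in red and blue is \emph{even} if every
point on a line of one color lies on an even number of lines of the
other color.
\end{Definition}

The Orlik-Solomon algebra of the cone over $\overline{\A}$ has one
generator for each line, and its relations in degree $2$ are (R2)
alone. Take $R=\bF_2$. For $\scS\subset\overline{\A}$, let $e(\scS)$ be
the sum of the corresponding generators, and let
$\eta_0=e(\overline{\A})$ be the diagonal element. The following is
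known (\cite{ps-mod}, \cite[Thm.~3.4]{ty}), and we include a proof.

\begin{Lemma}
\label{lem:even}
If $\eta_0\wedge e(\scS)=0$, then the coloring in which $\scS$ is the
set of red lines is even.
\end{Lemma}

\begin{proof}
Let $X\in H\in\overline{\A}$, and take $P=\overline{\A}_X$ and
$Q=\{H\}$ in (\ref{eq:det}). If the three lines in (R2) meet at $X$,
then $e_i-e_j$ and $e_j-e_k$ are zero on $P$. If they meet elsewhere,
then at most one of them is in $P$, and $\delta_{P,Q}$ kills each term
of (R2). In both cases $\delta_{P,Q}$ vanishes on the relation. Hence
\[
0=\delta_{P,Q}(\eta_0\wedge e(\scS))
=|P|\cdot|\scS\cap\{H\}|-|\scS\cap P|\quad\mbox{in }\bF_2 .
\]
So $|\scS\cap P|$ is even if $H$ is blue, and $|P\setminus\scS|$ is
even if $H$ is red.
\end{proof}

In view of Lemma \ref{lem:even}, the Non-Separation Theorem
\cite[Thm.~5.1]{ty} is the case $|\overline{\A}_X|=4$ of the next
result. Pencils are tacitly excluded there. They have to be, since four
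concurrent lines with alternating colors give a cocycle.

\begin{Theorem}
\label{thm:nonsep}
Suppose that $\overline{\A}$ is evenly colored and is not a pencil.
Then four lines through a point $X$ which are consecutive in the cyclic
order of $\overline{\A}_X$ never alternate in color.
\end{Theorem}

\begin{proof}
Suppose that $H_0,H_1,H_2,H_3$ are consecutive at $X$ and alternate in
color. Let $C$ be a chamber with a corner at $X$ between $H_1$ and
$H_2$. Some edge of $C$ lies on a line $L$ missing $X$. Indeed,
otherwise $C$ would be a chamber of $\overline{\A}_X$, whereas a line
missing $X$ passes through every such chamber. After reversing the
numbering and exchanging the colors if necessary, $L$, $H_1$ and $H_3$
are red. Among the four closed triangles formed by these three lines,
let $T$ be the one containing $C$.

Count the crossings of blue lines with $\partial T$. The total is even,
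because each blue line is a closed curve and leaves $T$ as often as it
enters. The sides are red, so every point of $\partial T$ other than a
corner contributes an even number. The corner $X$ contributes exactly
one, namely $H_2$. Therefore some blue line $M$ enters $T$ at a corner
$Y\neq X$.

The line $M$ cannot meet the two sides through $Y$ again, so it leaves
$T$ at an interior point of the side opposite $Y$. Inside $T$, it thus
separates $X$ from the open side on $L$. This is impossible, since $C$
is connected, is disjoint from $M$, and has both the corner $X$ and an
edge on $L$.
\end{proof}

\subsection{There are no $4$-nets of pseudolines}

A \emph{$4$-net} is a partition
$\overline{\A}=\overline{\A}_1\sqcup\dots\sqcup\overline{\A}_4$ into
classes of the same size $d\geq2$, such that the intersection point of
any two lines from different classes lies on exactly one line of each
class.

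\begin{Theorem}
No arrangement of lines or pseudolines in $\bR\bP^2$ carries a $4$-net.
\end{Theorem}

\begin{proof}
Given a $4$-net, let $X$ be a point where lines of different classes
meet. Only four of the $4d\geq8$ lines pass through $X$, so
$\overline{\A}$ is not a pencil. Number the classes in the cyclic order
of their lines at $X$. Color $\overline{\A}_1\cup\overline{\A}_3$ red
and $\overline{\A}_2\cup\overline{\A}_4$ blue. A point on lines of both
colors lies on exactly two lines of each, so the coloring is even. The
colors alternate at $X$, contrary to Theorem \ref{thm:nonsep}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{om}
A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, G. M. Ziegler,
\emph{Oriented matroids}. Second edition, Cambridge University Press,
1999.

\bibitem{bor-mos}
P. Borwein, W. O. J. Moser,
A survey of Sylvester's problem and its generalizations.
Aequationes Math. \textbf{40} (1990), 111--135.

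\bibitem{coh-orl}
D. Cohen, P. Orlik,
Arrangements and local systems.
Math. Res. Lett. \textbf{7} (2000), 299--316.

\bibitem{cor-for}
R. Cordovil, D. Forge,
A note on Tutte polynomials and Orlik-Solomon algebras.
European J. Combin. \textbf{24} (2003); arXiv:math/0203152.

\bibitem{fal-coh}
M. Falk,
Arrangements and cohomology.
Ann. Comb. \textbf{1} (1997), 135--157.

\bibitem{lib-yuz}
A. Libgober, S. Yuzvinsky,
Cohomology of the Orlik-Solomon algebras and local systems.
Compositio Math. \textbf{121} (2000), 337--361.

\bibitem{ps-mod}
S. Papadima, A. Suciu,
The Milnor fibration of a hyperplane arrangement: from modular
resonance to algebraic monodromy.
Proc. London Math. Soc. \textbf{114} (2017), 961--1004.

\bibitem{ty}
M. Torielli, M. Yoshinaga,
Resonant bands, Aomoto complex, and real $4$-nets.
J. Singul. \textbf{11} (2015), 33--51. Statement numbers refer to
arXiv:1404.5014.

\bibitem{var-gel}
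A. Varchenko, I. M. Gel'fand,
Heaviside functions of a configuration of hyperplanes.
Funct. Anal. Appl. \textbf{21} (1987), 255--270.

\bibitem{yos-lef}
M. Yoshinaga,
Hyperplane arrangements and Lefschetz's hyperplane section theorem.
Kodai Math. J. \textbf{30} (2007), 157--194.

\bibitem{yos-cha}
M. Yoshinaga,
Chamber basis of the Orlik-Solomon algebra and Aomoto complex.
Ark. Mat. \textbf{47} (2009); arXiv:math/0703733.

\bibitem{yos-mil}
M. Yoshinaga,
Milnor fibers of real line arrangements.
J. Singul. \textbf{7} (2013), 220--237.

\bibitem{yos-res}
M. Yoshinaga,
Resonant bands and local system cohomology groups for real line
arrangements. arXiv:1301.1888.

\end{thebibliography}

\end{document}
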